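\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dr}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\miso}{m_{\mathrm{iso}}}
\newcommand{\mpm}{m_{\mathrm{pm}}}
\newcommand{\mcov}{m_{\mathrm{cov}}}

\title{The perfect matching threshold in the K\H{o}nig graph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the K\H{o}nig graph process the edges of $K_n$, with $n$ even, are offered in random order, and an edge is kept whenever the matching number and the vertex cover number remain equal. Kam\v{c}ev, Krivelevich, Morrison and Sudakov showed that a perfect matching appears between steps $(\frac12+\frac1{70})n\log n$ and $(1+o(1))n\log n$, and predicted that the right constant is $\frac34$. We prove this with an optimal error term of order $n$. We also find the law of the fluctuations, up to a shift determined by the early steps, and show that the last isolated vertex disappears at the same step with probability tending to $\frac12$. Finally, the optimal cover becomes unique for good in the same window, and the final graph misses $\Theta(n)$ pairs incident to it.
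\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s--R\'enyi process adds the edges of $K_n$ one at a time in a uniformly random order. For even $n$ it acquires a perfect matching after about $\frac12 n\log n$ steps \cite{er}. With high probability\footnote{That is, with probability tending to $1$ as $n\to\infty$. Logarithms are natural.} it does so at the step at which its last isolated vertex disappears \cite{bt}.

In a constrained process, an edge is kept only if the graph retains some prescribed property. Early examples are bounded degree \cite{rw}, and triangle-freeness and bipartiteness \cite{esw}. Global constraints, such as planarity \cite{gsst} or a bound on the matching number \cite{kkls}, are less well understood, since the fate of an edge may depend on the whole graph.

This paper concerns a constraint which is global and also not monotone. Write $\nu(G)$ for the matching number of a graph $G$ and $\tau(G)$ for the order of an \emph{optimal}, that is, smallest, vertex cover. Call $G$ a \emph{K\H{o}nig graph} if $\nu(G)=\tau(G)$. Kam\v{c}ev, Krivelevich, Morrison and Sudakov \cite{kkms} introduced the following \emph{K\H{o}nig process}. Let $V$ be a set of even size $n$, let $N=\binom n2$, and \emph{offer} the pairs of $V$ in a uniformly random order $e_1,\dots,e_N$. Starting from the empty graph $G_0$, put $G_m=G_{m-1}+e_m$ if this is a K\H{o}nig graph. Otherwise \emph{reject} $e_m$ and put $G_m=G_{m-1}$. The final graph $G_N$ always has a perfect matching \cite[Proposition 1.1]{kkms}.

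Let $\miso$ be the first step at which $G_m$ has no isolated vertex, and $\mpm$ the first step at which it has a perfect matching. Uniqueness of the optimal cover can be gained and lost again, so we let $\mcov$ be the first step from which on the optimal cover is always unique. Let $D_m$ be the union of the optimal covers of $G_m$. A pair is \emph{missing} if it meets $D_N$ but is not an edge of $G_N$. To our knowledge, the best previous bounds are the following.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{kkms}}]\label{thm:old}
Let $\eta>0$. With high probability,
\[
\left(\tfrac12+\tfrac1{70}\right)n\log n<\miso\le\mpm\le(1+\eta)n\log n,\qquad \mcov\le 4n\log n,
\]
and there are $O(n)$ missing pairs.
\end{thm}

The authors of \cite{kkms} asked for the threshold for a perfect matching, and suggested on heuristic grounds that it is $(\frac34+o(1))n\log n$. They asked whether $|D_m|=(\frac12+o(1))n$ for all $m\ge cn\log n$, having proved this for most $m$. They also asked when the optimal cover becomes unique, and whether the number of missing pairs is sublinear. Our first theorem answers these questions.

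\begin{thm}\label{thm:main}
Let $\omega=\omega(n)\to\infty$. With high probability the following hold.
\begin{enumerate}[(i)]
\item $\frac34n\log n-\omega n\le\miso\le\mpm<\mcov\le\frac34n\log n+\omega n$.
\item $\big||D_m|-\frac n2\big|\le ne^{-0.9m/n}$ for all $m\ge\omega n$.
\item There are $\Theta(n)$ missing pairs.
\end{enumerate}
\end{thm}

Our second theorem looks inside the window in (i). Let $I_m$ be the number of isolated vertices of $G_m$.

\begin{thm}\label{thm:fine}
\leavevmode
\begin{enumerate}[(i)]
\item Let $n\ll m_1\le\frac12n\log n$, and define $\xi_n$ and $W_n$ by
\[
\xi_n=\frac32\log\frac{I_{m_1}}n+\frac{2m_1}n,\qquad \mpm=\frac34n\log n+\frac n2(\xi_n+W_n).
\]
Then $\xi_n$ is bounded in probability, and $W_n$ converges in distribution to $-\log(2E|\mathcal N|)$, where $E$ is a standard exponential variable and $\mathcal N$ is an independent standard normal variable. Moreover, $W_n$ is asymptotically independent of every event determined by $e_1,\dots,e_{m_1}$.
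\item $\Prob[\mpm=\miso]\to\frac12$, and $\Prob[\mpm=\miso+j]\to\frac18\left(\frac34\right)^{j-1}$ for each fixed $j\ge1$.
\end{enumerate}
\end{thm}

Part (i) shows that $\omega$ cannot be replaced by a constant in Theorem~\ref{thm:main}(i). By part (ii), the hitting time theorem of \cite{bt} fails for the K\H{o}nig process, but only by a number of steps which is bounded in probability. We do not determine whether the shift $\xi_n$ converges.

The delay relative to the Erd\H{o}s--R\'enyi process is caused by a parity effect, which was discovered in \cite{kkms}. We also borrow from \cite[Lemma 5.1]{kkms} the idea of measuring the time that a set spends in optimal covers. The main new step is to track a few monotone parameters, defined by maximising supermodular functions, in place of a particular matching or cover. They let us follow the parity effect from a linear number of steps onwards.

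Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} collects tools. Theorem~\ref{thm:main}(ii) is proved in Section~\ref{sec:rigid}. Section~\ref{sec:pm} locates $\miso$ and $\mpm$ and proves Theorem~\ref{thm:fine}. Section~\ref{sec:unique} treats $\mcov$, Section~\ref{sec:final} treats the missing pairs, and Section~\ref{sec:open} lists some open problems.

\section{Overview of Proof}\label{sec:overview}

We work in continuous time. Each pair is offered at an independent exponential time with mean $n$. We write $m(t)$ for the number of offers up to time $t$, $G(t)=G_{m(t)}$ for the current graph, and $\F_t$ for the history. Time $t$ corresponds to roughly $tn/2$ steps, so the threshold we aim for is $t=\frac32\log n$. Graph parameters are regarded as functions of $t$, and we often omit the argument. Throughout, $n$ is large and $K$ denotes an absolute constant which may change from line to line.

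Let $I$ be the number of isolated vertices, $D$ the union of the optimal covers, and $d=n-2\nu$. For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbour in $X$; it may meet $X$. Put
\[
f(X)=|X|-|N(X)|,\qquad s=\max\{f(X):|X|\le n/4\},\qquad \rho=d-s.
\]
In a K\H{o}nig graph the maximum of $f$ over all sets is $d$. Thus $s$ is the part of $d$ which is explained by small sets, such as the set of isolated vertices. Both $s$ and $d$ are non-increasing in time. Since $d$ is even, $\rho$ has the parity of $s$.

We will see that there are three kinds of state. If $\rho=0$, an isolated vertex can essentially be joined only to $D$, so it gains a neighbour at rate about $\frac12$. If $\rho=1$, it can be joined to almost any vertex, and the rate is about $1$. If $\rho\ge2$, a constant proportion of all pairs increase $\nu$, so this state is left almost at once. Accordingly we define
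\[
\lambda_j=\begin{cases}\frac12&\text{if $j$ is even,}\\ 1&\text{if $j$ is odd,}\end{cases}
\qquad\qquad \phi(k)=\sum_{j=1}^k\frac1{\lambda_jj}.
\]
We expect $s$ to leave the value $j$ at rate about $\lambda_jj$, and so to reach zero at time about $\phi(n)\approx\frac32\log n$. The following lemma makes this precise.

\begin{lem}\label{lem:key}
For every $\eta>0$ there is $\kappa$ such that, with probability at least $1-\eta$,
\[
s(t)\le\kappa ne^{-2t/3}\quad\text{and}\quad I(t)+1\ge\kappa^{-1}ne^{-2t/3}\qquad\text{for all }0\le t\le3\log n.
\]
\end{lem}

To lose only a constant factor here, we need the errors in the above rates to be integrable in $t$. We obtain this in Section~\ref{sec:rigid}, by showing that an independent set with $f(X)\ge0$ has size very close to either $0$ or $n/2$.

\section{Preliminaries and Probabilistic Tools}\label{sec:prelim}

\subsection{Critical sets}
The function $|N(X)|$ is submodular, so
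\[
f(X\cup Y)+f(X\cap Y)\ge f(X)+f(Y).
\]
Adding an edge lowers $f(X)$ by $0$, $1$ or $2$. Call $X$ \emph{critical} if $f(X)=d$. A pair is \emph{augmenting} if adding it increases $\nu$, or equivalently if some maximum matching misses both its ends. An \emph{augmentation} is the offer of such a pair. Let $U$ be the set of vertices missed by some maximum matching. For $u\in U$, let $U_u\subseteq U\setminus\{u\}$ be the set of vertices $v$ such that $uv$ is augmenting.

The next lemma is standard. See \cite{zhang,lm1,lm2} for critical sets and \cite{kkms} for part (iv).

\begin{lem}\label{lem:konig}
Let $G$ be a K\H{o}nig graph.
\begin{enumerate}[(i)]
\item Every matching misses at least $f(X)$ vertices of $X$, so $f(X)\le d$. Maximum independent sets are critical, and so are unions and intersections of critical sets.
\item $U$ is independent, is disjoint from $D$, and is the smallest critical set.
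\item For each $u\in U$ there is $X\subseteq U_u$ with $f(X)\ge d-1$.
\item For a non-edge $e$, the graph $G+e$ is a K\H{o}nig graph if and only if $e$ meets $D$ or is augmenting. In the first case its optimal covers are the optimal covers of $G$ which meet $e$.
\end{enumerate}
\end{lem}

\begin{proof}
A matching maps the vertices of $X$ that it covers injectively into $N(X)$. If $C$ is an optimal cover and $B=V\setminus C$, then $N(B)\subseteq C$, so $f(B)\ge d$. With supermodularity this proves (i).

Every maximum matching $M$ matches $C$ into $B$, since $|M|=|C|$. Hence $U\subseteq B$ for every choice of $C$. By (i), a critical set contains all $d$ vertices missed by $M$, so it contains $U$.

Let $P$ be a set of vertices missed by $M$. Let $X_P\subseteq B$ be the set of ends of $M$-alternating paths of even length, possibly zero, which start in $P$. Every vertex of $N(X_P)$ is matched into $X_P\setminus P$, so $f(X_P)\ge|P|$. Switching $M$ along such a path gives a maximum matching which misses the end of the path and all vertices missed by $M$ other than its start. If $P$ consists of all vertices missed by $M$, then $X_P$ is a critical subset of $U$, which proves (ii). If $M$ misses $u$ and $P$ consists of the other missed vertices, we obtain (iii).

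Finally, an edge increases $\tau$ by at most one, and leaves it unchanged exactly when it meets an optimal cover. This gives (iv).
\end{proof}

\subsection{Continuous time and martingales}
Put $L=3\log n$ and $\Delta=\log^2n$. By the Chernoff bound, with high probability no vertex lies in more than $\Delta$ pairs offered by time $L$, and
\begin{equation}\label{eq:clock}
|m(t)-tn/2|\le n^{2/3}\qquad\text{for all }t\le L.
\end{equation}

The \emph{rate} of a family of unoffered pairs is its size divided by $n$. Let $A(t)$ be a bounded adapted process which changes only at offers. Its \emph{drift} $\Dr A(t)$ is $1/n$ times the sum, over all unoffered pairs, of the change in $A$ that offering the pair now would cause. We use the following standard facts about jump processes (see, for example, \cite{bremaud}).

\begin{lem}\label{lem:tools}
Let $t'\ge0$ and let $\sigma$ be a stopping time.
\begin{enumerate}[(i)]
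\item $M(t)=A(t)-A(t')-\int_{t'}^t\Dr A(u)\,du$ is a martingale, and
\[
\E\sup_{t'\le t\le\sigma}M(t)^2\le4\,\E\sum_{t'<u\le\sigma}\big(A(u)-A(u-)\big)^2.
\]
In particular, the expected number of offers from an adapted family of pairs is the expected integral of its rate.
\item Suppose that $A,A'\ge0$ and $\Dr A\le-aA+A'$ on $[t',\sigma)$, where $a>0$. Then
\[
\E[A(t);t<\sigma]\le e^{-a(t-t')}\E[A(t');t'<\sigma]+\int_{t'}^te^{-a(t-u)}\E[A'(u);u<\sigma]\,du.
\]
\item Consider an adapted family of unoffered pairs with rate $r(u)$. The probability that $\int_{t'}^tr(u)\,du\ge x$ and no pair is offered from the family during $(t',t]$ is at most $e^{-x}$. This remains true conditionally on the offer times of any fixed set of pairs which never belong to the family.
\item If almost surely a pair is offered from the family after time $\sigma$, then the integral of $r$ from $\sigma$ to the first such offer is a standard exponential variable independent of $\F_\sigma$.
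\end{enumerate}
\end{lem}

Here the inequality in (i) is Doob's. For (ii), stop the process $e^{at}A(t)-\int_{t'}^te^{au}A'(u)\,du$ at $\sigma$ to get a supermartingale. For (iii), use the martingale which equals $\exp(\int_{t'}^tr)$ before the first offer from the family and $0$ afterwards. Part (iv) is the time-change theorem for counting processes.

\section{Rigidity of an optimal cover}\label{sec:rigid}

Fix $\delta=10^{-3}$ and $t_0=27\delta^{-2}$. We first establish a rough structure at the constant time $t_0$, and then show that it sharpens exponentially fast.

\subsection{The structure at a constant time}
A \emph{hole} is a pair $(X,Z)$ of sets of size at least $\delta n$, not necessarily disjoint, such that no edge has one end in $X$ and the other in $Z$. The proof of the next lemma adapts \cite[Lemma 5.1]{kkms}.

\begin{lem}\label{lem:coarse}
With high probability $d(t_0)\le\delta n$, and any two holes $(X,Z)$ and $(X',Z')$ of $G(t_0)$, possibly equal, satisfy $|X\cup Z\cup X'\cup Z'|\le(\frac12+\delta)n$.
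\end{lem}

\begin{proof}
We work on the event that each vertex lies in at most $\Delta$ offered pairs. While $d>\delta n$, augmentations occur at rate at least $\big(\binom{\delta n}2-n\Delta\big)/n\ge\delta^2n/3$. If this lasts until time $2\delta^{-2}$, the integrated rate is at least $2n/3$, although there are at most $n/2$ augmentations. By Lemma~\ref{lem:tools}(i) and Chebyshev's inequality, this has probability $O(1/n)$. So we may assume that $d(2\delta^{-2})\le\delta n$.

Fix $X$ and $Z$ of size at least $\delta n$. The unoffered pairs between $X$ and $Z$ which meet $D$ are acceptable, and have rate at least $\frac\delta3|(X\cup Z)\cap D|$. By Lemma~\ref{lem:tools}(iii), the probability that $(X,Z)$ is a hole of $G(t_0)$ and
\[
\int_0^{t_0}|(X\cup Z)\cap D(t)|\,dt\ge 6n/\delta
\]
is at most $e^{-2n}$. There are at most $4^n$ choices, so with high probability no hole satisfies this inequality.

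Suppose that the union of two holes has more than $(\frac12+\delta)n$ vertices. Since $|D|\ge\nu\ge(1-\delta)n/2$ throughout $[2\delta^{-2},t_0]$, the union contains at least $\delta n/2$ vertices of $D$ during this period. The two integrals then sum to more than $12n/\delta$, a contradiction.
\end{proof}

Let $\mathcal G$ be the event in Lemma~\ref{lem:coarse}. On $\mathcal G$ its conclusions hold at all later times, since a hole of $G(t)$ is a hole of every earlier graph. If $\mathcal G$ fails, put $\zeta=t_0$. Otherwise let $\zeta$ be the first time $t\ge t_0$ at which $t=L$ or some vertex lies in more than $\Delta$ offered pairs. Then $\zeta=L$ with high probability. We write $\E^*A(t)=\E[A(t);t<\zeta]$.

For $\theta\in\{0,1,2\}$ define
\[
g_\theta(X)=f(X)+\theta\left(\frac n2-|N(X)|\right),\qquad\Psi_\theta=\max\{g_\theta(X):|X|\ge n/4\}.
\]
Each $g_\theta$ is supermodular and integer-valued. A maximum independent set shows that $\Psi_0=d$ and $\Psi_\theta\ge(1+\theta/2)d$. Call $X$ \emph{heavy} if $|X|\ge n/4$ and $g_\theta(X)\ge0$ for some $\theta\in\{1,2\}$. Finally, put
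\[
\Gamma=\max\{|X|:|X|\le n/4,\ f(X)\ge0\},\qquad\eps=(\Psi_1+\Gamma+\Delta)/n.
\]
All of $\Psi_\theta$, $\Gamma$ and $\eps$ are non-increasing in time.

\begin{lem}\label{lem:gap}
On $\mathcal G$, the following hold at all times $t\ge t_0$.
\begin{enumerate}[(i)]
\item Any two heavy sets have at least $(\frac12-7\delta)n$ common vertices.
\item $\Gamma\le\delta n$, \ $\Psi_1\le2\delta n$, \ $\Psi_2\le3\delta n$ and $\eps\le4\delta$.
\item An independent set $X$ with $|X|\ge n/4$ and $f(X)\ge0$ is heavy, and $|X|\ge n/2-\Psi_1$.
\item $n/2-\Psi_1\le\nu\le|D|\le n/2+\Psi_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be heavy, with $g_\theta(X)\ge0$. Then $(1+\theta)|N(X)|\le n+\theta n/2$, so $|N(X)|\le3n/4$ and $(X,V\setminus N(X))$ is a hole. Hence $|N(X)|\ge(\frac12-\delta)n$. It follows that $g_\theta(X)\le d+\theta\delta n$, and that
\[
|X|\ge(1+\theta)|N(X)|-\theta n/2\ge(\tfrac12-3\delta)n.
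\]
The union of two heavy sets has size at most $(\frac12+\delta)n$. This proves (i) and the bounds on $\Psi_1$ and $\Psi_2$. A set with $\delta n\le|X|\le n/4$ and $f(X)\ge0$ would give a hole with $|V\setminus N(X)|\ge3n/4$, so (ii) follows.

In (iii), the set $N(X)$ is disjoint from $X$ and no larger than it. So $0\le n/2-|N(X)|\le g_1(X)\le\Psi_1$, and $|X|\ge|N(X)|\ge n/2-\Psi_1$.

The first inequality in (iv) holds as $\Psi_1\ge d$. For the last, note that $V\setminus D$ is the intersection of all maximum independent sets. Intersect them one at a time. Each partial intersection is independent and critical, and by (i), (iii) and induction it is heavy. Now apply (iii) to $V\setminus D$.
\end{proof}

\subsection{The three states}
Assume that $\mathcal G$ holds and $t\ge t_0$. The sets attaining the maximum in the definition of $s$ have size at most $\Gamma\le\delta n$. By supermodularity they are closed under union and intersection. Let $S$ be the smallest of them and $S^+$ the largest. Note that $|N(S^+)|\le|S^+|\le\Gamma$.

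\begin{lem}\label{lem:states}
For $t_0\le t<\zeta$ the following hold.
\begin{enumerate}[(i)]
\item $S\subseteq U$, the set $S$ contains all isolated vertices, and $I\le s\le|S|$. A maximum matching misses at most $\rho$ vertices outside $S$. In particular, $U=S$ if $\rho=0$.
\item If $\rho\ge1$ and $u\in S$, or if $\rho\ge2$ and $u\in U$, then $|U_u|\ge n/2-\Psi_1$.
\item The pairs whose offer lowers $s$ have rate at least $(1-2\eps)\lambda_s|S|$. Those whose offer lowers $s$ and leaves $d$ unchanged have rate at least $(\frac12-\eps)|S|$.
\item If $\rho\ge2$, then augmentations occur at rate at least $n/9$.
\item An isolated vertex gains a neighbour at rate at most $1$, and at rate at most $\frac12+\eps$ if $\rho=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $f(S\cap U)\ge f(S)+f(U)-f(S\cup U)\ge s$, so $S\subseteq U$ by minimality. Adding an isolated vertex to a set increases $f$, so $S$ contains all isolated vertices. There are thus at most $\delta n$ of them, and $I\le s$. A maximum matching misses at least $s$ vertices of $S$. This proves (i).

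For (ii), take $X\subseteq U_u$ with $f(X)\ge d-1\ge s$. If $|X|\le n/4$, then $\rho=1$ and $f(X)=s$, so $u\in S\subseteq X$, which is false. Hence Lemma~\ref{lem:gap}(iii) applies to $X$.

For (iii), an accepted pair $xw$ with $x\in S$ and $w\notin N(S^+)$ lowers $f$ on every maximiser, and so lowers $s$. For each $x\in S$ we may take $w\in D\setminus N(S^+)$. This gives at least $\nu-\Gamma-\Delta\ge(\frac12-\eps)n$ unoffered pairs, none of them augmenting. If $s$ is odd then $\rho\ge1$, and we may take any $w\in(D\cup U_x)\setminus(S\cup N(S^+))$. By (ii) this gives at least $(1-2\eps)n$ unoffered pairs. No pair is counted twice, because $w\notin S$.

If $\rho\ge2$, then by (ii) there are at least $\frac12(\frac12-\eps)^2n^2\ge n^2/9$ unoffered augmenting pairs, which is (iv). Finally, an isolated vertex lies in $U$, so it can only be joined to $D\cup U$. If $\rho=0$, this set has size at most $n/2+\Psi_1+\Gamma$.
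\end{proof}

After time $t$ there are at most $d(t)/2$ augmentations, and $s$ decreases at most $s(t)\le d(t)$ times. So by (iii) and (iv), on the event $\{t_0\le t<\zeta\}$,
\begin{equation}\label{eq:budget}
\E\left[\int_t^\zeta\one\{\rho\ge2\}\,du\,\Big|\,\F_t\right]\le\frac{5d(t)}n,\qquad
\E\left[\int_t^\zeta|S|\,du\,\Big|\,\F_t\right]\le3d(t).
\end{equation}

\subsection{Exponential decay}
We first bound the probability that a given small set has few neighbours.

\begin{lem}\label{lem:confine}
Let $t\ge t_0$, and let $X,Y\subseteq V$ have size at most $\delta n$. Conditionally on the offer times of the pairs inside $X\cup Y$, the probability that $t<\zeta$ and $N(X)\subseteq Y$ in $G(t)$ is at most $e^{-0.49|X|(t-t_0)}$.
\end{lem}

\begin{proof}
During $[t_0,\zeta)$, the unoffered pairs between $X$ and $D\setminus(X\cup Y)$ are acceptable, and have rate at least $|X|(\nu-2\delta n-\Delta)/n\ge0.49|X|$. Apply Lemma~\ref{lem:tools}(iii).
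\end{proof}

The total error that we incur after time $t$ will be
\[
R(t)=\int_t^{\max(t,\zeta)}\big(3\eps(u)+\one\{\rho(u)\ge2\}\big)\,du.
\]

\begin{lem}\label{lem:decay}
For $t\ge t_0$, each of $\E^*d(t)$, $\E^*\Psi_1(t)$ and $\E^*\Psi_2(t)$ is at most $Kne^{-0.48t}$. Both $\E^*\eps(t)$ and $\E R(t)$ are at most $Ke^{-0.2t}$.
\end{lem}

\begin{proof}
We claim that on $[t_0,\zeta)$, for $\theta\in\{1,2\}$,
\begin{equation}\label{eq:system}
\Dr s\le-0.49s,\qquad\Dr d\le-d+2s,\qquad\Dr\Psi_\theta\le-0.49\left(\Psi_\theta-\Psi_{\theta-1}-\frac d2\right).
\end{equation}
The first inequality follows from Lemma~\ref{lem:states}(iii). For the second, if $\rho\ge2$ then $\Dr d\le-2n/9\le-d$. If $\rho\le1$, then $d\le2s$ because $d$ is even, and there is nothing to prove.

For the third, the sets attaining $\Psi_\theta$ are heavy. By Lemma~\ref{lem:gap}(i) and supermodularity, they are closed under union and intersection. Let $X^-$ be the smallest and $X^+$ the largest, and let $C$ be an optimal cover. As $V\setminus C$ is heavy, $|X^-\setminus C|\ge(\frac12-7\delta)n$. Also
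\[
|C\setminus N(X^+)|\ge\frac n2-\frac d2-|N(X^+)|=g_\theta(X^+)-g_{\theta-1}(X^+)-\frac d2\ge\Psi_\theta-\Psi_{\theta-1}-\frac d2.
\]
An unoffered pair between $C\setminus N(X^+)$ and $X^-\setminus C$ is acceptable. It enlarges the neighbourhood of every maximiser, so it lowers $\Psi_\theta$ by at least $1$. Each vertex of $C\setminus N(X^+)$ lies in at least $0.49n$ such pairs, which proves \eqref{eq:system}.

Apply Lemma~\ref{lem:tools}(ii) to $s$, $d$, $\Psi_1$ and $\Psi_2$ in turn. Each of the four expectations is at most $Knt^2e^{-0.49t}$, which gives the first assertion.

If $\Gamma=k$, there are sets $X$ and $Y$ of size $k$ with $N(X)\subseteq Y$. By Lemma~\ref{lem:confine},
\[
\Prob[\Gamma(t)=k,\ t<\zeta]\le(en/k)^{2k}e^{-0.49k(t-t_0)}.
\]
This is at most $e^{-k}$ once $k\ge e^{3/2}ne^{-0.245(t-t_0)}$, so $\E^*\Gamma(t)\le Kne^{-0.245t}+1$. Since $(\Delta+1)/n\le e^{-0.2L}$, the bound on $\E^*\eps(t)$ follows. Integrating it and using \eqref{eq:budget} gives the bound on $\E R(t)$.
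\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $\omega\le\log n$. By Lemma~\ref{lem:decay}, Markov's inequality and a union bound, with high probability $\Psi_1(k)\le ne^{-0.46k}$ for all integers $k\in[\omega,L)$. For $\omega n\le m\le1.2n\log n$, put $k=\lfloor2m/n\rfloor-1$. By \eqref{eq:clock} we have $G(k)\subseteq G_m$, so $\Psi_1\le ne^{-0.9m/n}$ in $G_m$. At the end of this range the bound is less than $1$, so $\Psi_1=0$ from then on. Now use Lemma~\ref{lem:gap}(iv).
\end{proof}

\section{The perfect matching threshold}\label{sec:pm}

\subsection{The window}
Let $H(k)=\sum_{j\le k}1/j$, and let $H_{\mathrm{odd}}(k)$ be the same sum over odd $j$ only. Then $\phi=2H-H_{\mathrm{odd}}$. We have $\phi(k)=\frac32\log(k+1)+O(1)$ for $k\ge0$, and $\phi(k)-\phi(J)=\frac32\log(k/J)+O(1/J)$ for $k\ge J\ge1$.

The decay rate of $I$ depends on the parity of $s$, and we do not yet know that $s$ and $I$ are close. We get round this by considering
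\[
\chi=2H(I)-H_{\mathrm{odd}}(s).
\]
On $\mathcal G$ and for $t\ge t_0$ we have $I\le s$, and therefore
\begin{equation}\label{eq:sandwich}
\chi\le\phi(I)\le\phi(s)=\chi+2\big(H(s)-H(I)\big).
\end{equation}
Let $T_J$ be the first time at which $I\le J$.

\begin{lem}\label{lem:track}
Let $t'\ge t_0$. There are martingales $M_1$ and $M_2$, starting from $0$ at time $t'$, such that for $t'\le t\le\zeta$,
\begin{align}
\phi(s(t))&\le\phi(s(t'))-(t-t')+R(t')+M_1(t)\qquad\text{if }s(t)>0,\label{eq:up}\\
\chi(t)&\ge\chi(t')-(t-t')-R(t')+M_2(t).\label{eq:down}
\end{align}
Moreover $\E\sup_tM_i(t)^2\le K$, and $\E\sup_{t\le T_J}M_i(t)^2\le K/J$ for $J\ge1$.
\end{lem}

\begin{proof}
We compute drifts on $[t_0,\zeta)$. By Lemma~\ref{lem:states}(iii), $\Dr\phi(s)\le-(1-2\eps)$ if $s>0$, and
\[
\Dr H_{\mathrm{odd}}(s)\le-(1-2\eps)\one\{s\text{ is odd}\}.
\]
An accepted pair with one isolated end lowers $H(I)$ by $1/I$. One with two isolated ends lowers it by $2/I+1/(I(I-1))$, and there are at most $\binom I2$ of these. So Lemma~\ref{lem:states}(v) gives $\Dr H(I)\ge-1-\frac1{2n}$ in general, and $\Dr H(I)\ge-\frac12-\eps-\frac1{2n}$ if $\rho=0$. Since $s$ is odd when $\rho=1$, in each of the three states we obtain
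\[
\Dr\chi\ge-1-3\eps-\one\{\rho\ge2\}.
\]
Let $M_1$ and $M_2$ be the martingales of Lemma~\ref{lem:tools}(i) for $\phi(s)$ and $\chi$, stopped at $\zeta$. Then \eqref{eq:up} and \eqref{eq:down} hold.

At an offer, $s$ and $I$ fall by at most $2$. So when one of them leaves the value $j$, the resulting jump of $\phi(s)$, $H_{\mathrm{odd}}(s)$ or $H(I)$ is at most $6/j$. Each value is left at most once, and $s\ge I>J$ before time $T_J$. The moment bounds now follow from Lemma~\ref{lem:tools}(i).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Chebyshev's inequality, with high probability at least $e^{-t_0}n/2$ vertices lie in no pair offered by time $t_0$. Hence
\begin{equation}\label{eq:start}
I(t_0)\ge e^{-t_0}n/2.
\end{equation}
Thus both $\phi(s(t_0))$ and $\chi(t_0)$ equal $\frac32\log n+O(1)$. Apply Lemma~\ref{lem:track} with $t'=t_0$, noting that $R(t_0)$ and $\sup|M_i|$ are bounded in probability. By \eqref{eq:sandwich}, there is a constant $c=c(\eta)$ such that, with probability at least $1-\eta$, for all $t\in[t_0,L]$ we have
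\[
\phi(I(t))\ge\tfrac32\log n-t-c,\qquad\text{and}\qquad\phi(s(t))\le\tfrac32\log n-t+c\quad\text{if }s(t)>0.
\]
This gives the lemma for $t\ge t_0$. For $t<t_0$ it follows from $s\le n$ and \eqref{eq:start}.
\end{proof}

Let $\zeta_\kappa$ be the minimum of $\zeta$ and $\inf\{t\ge t_0:s(t)>\kappa ne^{-2t/3}\}$. By Lemma~\ref{lem:key}, $\liminf_n\Prob[\zeta_\kappa=L]\to1$ as $\kappa\to\infty$. The second inequality in \eqref{eq:system} and Lemma~\ref{lem:tools}(ii) give, for $\kappa\ge1$,
\begin{equation}\label{eq:d}
\E[d(t);t<\zeta_\kappa]\le K\kappa ne^{-2t/3}.
\end{equation}
So if $\omega\to\infty$, then with high probability $d=0$ at time $\frac32\log n+\omega$. By Lemma~\ref{lem:key}, with high probability $I>0$ at time $\frac32\log n-\omega$. In view of \eqref{eq:clock}, this proves the bounds on $\miso$ and $\mpm$ in Theorem~\ref{thm:main}(i).

\subsection{Small obstructions}
We next show that $S$ consists mostly of isolated vertices. Consider the bipartite graph of edges between the independent set $S$ and $N(S)$. A \emph{block} is the intersection of $S$ with a component of this graph. The function $f$ is additive over blocks, so the minimality of $S$ gives $f(A)\ge1$ for every block $A$. In particular, a block of size one is an isolated vertex. A block of size two consists of two vertices of degree one with a common neighbour.

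\begin{lem}\label{lem:blocks}
For $t\ge t_0$ we have $\E^*(s(t)-I(t))\le Kne^{-0.96t}$. With high probability, all blocks have size at most two throughout $[0.9\log n,\zeta)$, and size one throughout $[1.1\log n,\zeta)$.
\end{lem}

\begin{proof}
For $k\ge2$, let $b_k(t)$ count the $k$-sets which are blocks at some time in $[t,t+1]\cap[t_0,\zeta)$. Such a set $A$ is a colour class of a tree on $j$ vertices, with $3\le j\le2k-1$, whose edges are all offered by time $t+1$. In $G(t)$, the other class contains $N(A)$. By Cayley's formula and Lemma~\ref{lem:confine},
\begin{align*}
\E b_k(t)&\le\sum_{j=3}^{2k-1}2\binom njj^{j-2}\left(\frac{t+1}n\right)^{j-1}e^{-0.49k(t-t_0)}\\
&\le n\left(e^2(t+1)^2e^{-0.49(t-t_0)}\right)^k\le n\left(Ke^{-0.48t}\right)^k.
\end{align*}
For $t$ larger than a constant, we deduce that
\[
\E\sum_{k\ge2}kb_k(t)\le Kne^{-0.96t},\qquad\E\sum_{k\ge3}b_k(t)\le Kne^{-1.44t}.
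\]
The first sum is at least $s(t)-I(t)$ when $t<\zeta$. This proves the first assertion, which is trivial for bounded $t$. The second follows by summing these bounds over unit intervals, since $0.96\cdot1.1>1$ and $1.44\cdot0.9>1$.
\end{proof}

\subsection{The last isolated vertices}
Fix an even integer $J\ge2$ and put $t_2=1.1\log n$. With high probability the following hold.
\begin{enumerate}[(a)]
\item $t_2<T_J\le T_0<\zeta$ and $R(t_2)\le n^{-0.1}$. Throughout $[t_2,\zeta)$, we have $\eps\le n^{-0.1}$ and $S$ is the set of isolated vertices, so that $s=I$.
\item No offer in $[t_2,\zeta)$ made while $I\le J+1$ joins two isolated vertices, or meets an isolated vertex while $\rho\ge2$.
\end{enumerate}
Indeed, (a) follows from Lemmas~\ref{lem:key}, \ref{lem:decay} and \ref{lem:blocks}. The expected number of offers violating (b) is at most $(J+1)^2L/n+(J+1)\E R(t_2)=o(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:fine}(ii)]
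By (a) and (b), with high probability the last isolated vertex $v$ gains a neighbour in a state with $S=\{v\}$, $\rho=1$, $d=2$ and $\eps\le n^{-0.1}$. In any such state the acceptable pairs $vw$ are of two kinds: those with $w\in U_v$ and those with $w\in D$. By Lemmas~\ref{lem:gap}(iv) and \ref{lem:states}(ii), each kind has rate $\frac12+o(1)$. Hence the two kinds occur with probability $\frac12+o(1)$ each.

A pair of the first kind completes a perfect matching. After a pair of the second kind we have $d=2$ and, by (a), $s=0$. Then $\rho=2$ until the next augmentation, which completes a perfect matching. In the meantime the augmenting pairs lie inside $U$, and $|U|\le n/2+1$. By Lemma~\ref{lem:states}(ii), the number of unoffered augmenting pairs is therefore $(\frac18+o(1))n^2$. So each further offer is augmenting with conditional probability $\frac14+o(1)$, and the result follows.
\end{proof}

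\begin{proof}[Proof of Theorem~\ref{thm:fine}(i)]
Put $t_1=2m_1/n$, so that $t_1\to\infty$ and $t_1\le\log n$. Let $h=n^{-1/4}$. By \eqref{eq:clock}, with high probability step $m_1$ occurs during $[t_1-h,t_1+h]$. The expected proportion of the isolated vertices that are lost in this period is at most $2h$. Hence $I_{m_1}=(1+o(1))I(t_1)$ with high probability, and $\xi_n$ is bounded in probability by Lemma~\ref{lem:key}. By part (ii) and \eqref{eq:clock}, it suffices to prove the remaining assertions with $W_n$ replaced by
\[
W_n'=T_0-t_1-\tfrac32\log I(t_1).
\]

We first estimate $T_J$. By Lemmas~\ref{lem:key} and \ref{lem:blocks}, $s(t_1)/I(t_1)\to1$ in probability. So by \eqref{eq:sandwich}, both $\phi(s(t_1))$ and $\chi(t_1)$ differ from $\phi(I(t_1))$ by a term tending to zero in probability. By Lemma~\ref{lem:decay}, $R(t_1)$ also tends to zero in probability. By (a) and (b), with high probability $s=I=J$ at time $T_J$, and then $\chi=\phi(s)=\phi(J)$. Lemma~\ref{lem:track} with $t'=t_1$ and $t=T_J$ now shows that, with high probability,
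\begin{equation}\label{eq:TJ}
\left|T_J-t_1-\frac32\log\frac{I(t_1)}J\right|\le|M_1(T_J)|+|M_2(T_J)|+O(1/J)+o(1).
\end{equation}
The two martingale terms have second moment at most $K/J$.

By (b), with high probability $I$ takes each of the values $J,J-1,\dots,0$. For $1\le j\le J$, let $E_j$ be the integral over $[T_j,T_{j-1}]$ of the rate at which $I$ decreases. If the value $j$ is skipped, let $E_j$ be a fresh exponential variable instead. By Lemma~\ref{lem:tools}(iv), the $E_j$ are independent standard exponential variables, independent of $\F_{T_J}$.

Assume (a). While $I=j$ and $\rho\le1$, the rate at which $I$ decreases lies between $(1-2\eps)\lambda_jj$ and $(\lambda_j+\eps)j$, by Lemma~\ref{lem:states}(iii) and (v). While $\rho\ge2$ the rate is at most $j$, and such times have total length at most $n^{-0.1}$. Therefore $T_0-T_J-\Sigma_J\to0$ in probability, where
\[
\Sigma_J=\sum_{j=1}^J\frac{E_j}{\lambda_jj}=\sum_{i=1}^{J/2}\frac{E_{2i}}i+\frac12\sum_{i=1}^{J/2}\frac{E_{2i-1}}{i-\frac12}.
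\]

For $a>0$, the variable $\sum_{i=0}^{k-1}E_{i+1}/(i+a)-\log k$ has Laplace transform $k^z\prod_{i=0}^{k-1}\frac{i+a}{i+a+z}$ for $z>-a$. By Euler's product formula, this tends to $\E[Y_a^z]$ as $k\to\infty$, where $Y_a$ is a gamma variable with shape $a$. So the variable converges in distribution to $-\log Y_a$. Since $Y_1$ and $Y_{1/2}$ are distributed as $E$ and $\mathcal N^2/2$, as $J\to\infty$ we get
\[
\Sigma_J-\tfrac32\log J\ \longrightarrow\ -\log E-\tfrac12\log(\mathcal N^2/2)-\tfrac32\log2=-\log(2E|\mathcal N|)
\]
in distribution.

By \eqref{eq:TJ}, the difference between $W_n'$ and $\Sigma_J-\frac32\log J$ tends to zero in probability when first $n\to\infty$ and then $J\to\infty$. This gives the limit law. Asymptotic independence follows because $\Sigma_J$ is independent of $\F_{T_J}$, and with high probability step $m_1$ precedes $T_J$.
\end{proof}

\section{Uniqueness of an optimal cover}\label{sec:unique}

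If $uv$ is augmenting and $C$ is an optimal cover of $G$, then $C\cup\{u\}$ and $C\cup\{v\}$ are optimal covers of $G+uv$. Hence $\mcov>\mpm$. To complete the proof of Theorem~\ref{thm:main}(i) we track
\[
F=|D|-\nu,
\]
which vanishes exactly when the optimal cover is unique.

An optimal cover contains exactly one end of each edge of a fixed maximum matching, and no other vertex. So exactly $F$ of these edges have both ends in $D$. If an end of such an edge is joined to $V\setminus D$, then it lies in every optimal cover of the new graph, and its partner leaves $D$. By Lemma~\ref{lem:gap}(iv), during $[t_0,\zeta)$ these offers lower $F$ at rate at least $2F(\frac12-\eps)\ge0.98F$.

By Lemma~\ref{lem:konig}(iv), only an augmentation can increase $F$. For $u\in U$ we have $\tau(G-u)=\nu(G)$. So if $uv$ is augmenting, an optimal cover of $G+uv$ consists of $u$ and an optimal cover of $G-u$, or of $v$ and an optimal cover of $G-v$. Thus
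\begin{equation}\label{eq:newD}
D(G+uv)\subseteq\{u,v\}\cup D(G-u)\cup D(G-v).
\end{equation}
Call $u\in U$ \emph{fragile} if $D(G-u)\not\subseteq D(G)$.

\begin{lem}\label{lem:fragile}
For $t_0\le t<\zeta$, there are at most $2\Psi_2$ fragile vertices.
\end{lem}

\begin{proof}
Fix an optimal cover $C$ and put $B=V\setminus C$. For $A\subseteq C$ let $q(A)=|N(A)\cap B|-|A|$. This function is submodular, and it is non-negative because $C$ can be matched into $B$.

Let $u$ be fragile. Choose an optimal cover $C'$ of $G-u$ which is not contained in $D(G)$, and put $A_u=C\setminus C'$. As $|C'|=\nu$, the set $C'$ is not a cover of $G$, so $u$ has a neighbour in $A_u$. Also $N(A_u)\cap B\subseteq(C'\setminus C)\cup\{u\}$, and $|C'\setminus C|=|A_u|$. Hence $q(A_u)\le1$. The independent sets $B$ and $B'=V\setminus(C'\cup\{u\})$ give holes $(B,B)$ and $(B',B')$, so $|A_u|=|B'\setminus B|\le\delta n$.

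Start with $A=\emptyset$. As long as some fragile $u$ lies outside $N(A)$, replace $A$ by $A\cup A_u$. This increases $|A|$ by at least $1$ and at most $\delta n$. It increases $q(A)$ by at most $1$, by submodularity and non-negativity. So $|N(A)\cap B|\le2|A|$ throughout.

We claim that $|A|\le\Psi_2$ throughout. By induction, after each step $|A|\le\Psi_2+\delta n\le4\delta n$. So $X=B\setminus N(A)$ has size at least $n/4$. Since $N(X)\subseteq C\setminus A$,
\[
\Psi_2\ge g_2(X)\ge(n-\nu-2|A|)-3(\nu-|A|)+n=2d+|A|,
\]
which proves the claim. At the end, all fragile vertices lie in $N(A)\cap B$.
\end{proof}

\begin{proof}[Proof of the bound on $\mcov$ in Theorem~\ref{thm:main}(i)]
Put $t_3=0.9\log n$. Call an augmentation \emph{bad} if one of its ends is fragile and lies outside $S$. If $\rho\le1$, the other end must lie in $S$, by Lemma~\ref{lem:states}(i). So bad augmentations have rate at most $2\Psi_2(|S|/n+\one\{\rho\ge2\})$. By \eqref{eq:budget}, their expected number in $(t_3,\zeta)$, given $\F_{t_3}$, is at most $16\Psi_2(t_3)d(t_3)/n$. With high probability $\Psi_2(t_3)\le n^{0.57}$ by Lemma~\ref{lem:decay}, and $d(t_3)\le n^{0.41}$ by \eqref{eq:d}. Hence with high probability there is no bad augmentation in $(t_3,\zeta)$.

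Suppose that all blocks have size at most two, and let $u\in S$. If $u$ is isolated, then it is not fragile. Otherwise $u$ and another vertex $u'$ have degree one and a common neighbour $c$. If $C'$ is an optimal cover of $G-u$, then $(C'\setminus\{u'\})\cup\{c\}$ is an optimal cover of $G$. So $D(G-u)\subseteq D(G)\cup\{u'\}$. By \eqref{eq:newD}, an augmentation which is not bad therefore increases $|D|$ by at most $4$ and $F$ by at most $3$. It also lowers $d$ by $2$.

Let $A(t)=F(t)+\frac32d(t)$ if there has been no bad augmentation in $(t_3,t]$, and let $A(t)=0$ otherwise. Let $\sigma$ be the minimum of $\zeta_\kappa$ and the first time from $t_3$ on at which a block has size at least three. On $[t_3,\sigma)$ no offer increases $A$, and
\[
\Dr A\le-0.98A+\tfrac32d.
\]
By Lemmas~\ref{lem:gap}(iv) and \ref{lem:decay}, $\E^*A(t_3)\le Kn^{0.57}$. We may assume that $\omega\le\log n$. At time $t=\frac32\log n+\omega$, Lemma~\ref{lem:tools}(ii) and \eqref{eq:d} give
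\[
\E[A(t);t<\sigma]\le Kn^{0.57-0.98\cdot0.6}+K\kappa e^{-2\omega/3}=o(1).
\]
Using Lemma~\ref{lem:blocks} and letting $\kappa\to\infty$, we see that with high probability $F(t)=d(t)=0$. There are then no further augmentations, so the optimal cover remains unique. The bound on $\mcov$ follows from \eqref{eq:clock}.
\end{proof}

\section{The structure of $G_N$}\label{sec:final}

The upper bound in Theorem~\ref{thm:main}(iii) is part of Theorem~\ref{thm:old}. For the lower bound, we find a linear matching in $G_N$ all of whose vertices lie in rejected pairs.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $B$ be a maximum independent set of $G(t_0)$. Call a vertex of $B$ \emph{marked} if it lies in a pair inside $B$ which was offered by time $t_0$. Such a pair was rejected. With probability at least $1-4^ne^{-t_0\delta^2n}=1-o(1)$, any two disjoint sets of size at least $\delta n$ are joined by a pair offered by time $t_0$. In that case fewer than $\delta n$ vertices of $B$ are unmarked. Condition on a history up to time $t_0$ for which this, $\mathcal G$ and \eqref{eq:start} hold.

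Call a vertex \emph{fresh} if it is marked and has not been an end of an augmentation since time $t_0$. Suppose that $t_0\le t<\zeta$ and $\rho\ge2$. Then $(U,U)$ and $(B,B)$ are holes of $G(t_0)$, so $|U\setminus B|\le\delta n$. At most $d(t_0)\le\delta n$ vertices are ends of augmentations after $t_0$. So all but at most $3\delta n$ vertices of $U$ are fresh. By Lemma~\ref{lem:states}(ii), the number of unoffered augmenting pairs with two fresh ends is at least $\frac12(\frac12-7\delta)^2n^2\ge n^2/9$.

Call an offer \emph{significant} if it changes $s$ or $d$. Call a significant offer \emph{good} in either of two cases:
\begin{itemize}
\item $\rho\le1$, and the offer lowers $s$ without changing $d$;
\item $\rho\ge2$, and the offer is an augmentation with two fresh ends.
\end{itemize}
If $\rho\le1$, then every significant pair meets $S$, by Lemma~\ref{lem:states}(i) and the definition of $s$. By Lemma~\ref{lem:states}(iii), a proportion at least $\frac12-\eps$ of them are good. If $\rho\ge2$, the proportion is at least $\frac29$, by the previous paragraph.

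List the significant offers in $(t_0,\zeta]$, and extend the list by dummy terms which count as good. Each term is good with conditional probability at least $\frac29$, given the earlier terms. With high probability $s(\zeta)=0$, and then by \eqref{eq:start} the first $\lfloor e^{-t_0}n/4\rfloor$ terms are genuine. Split these into consecutive triples. By the Chernoff bound, with high probability $\Omega(n)$ triples consist of three good offers.

A good offer of the first kind increases $\rho$, so each such triple contains a good offer of the second kind. These offers form a matching of size $\Omega(n)$ in $G_N$ on marked vertices. An optimal cover of $G_N$ contains an end of each of its edges, and each of these ends lies in a rejected pair. Every rejected pair is counted at most twice, so there are $\Omega(n)$ missing pairs.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:open}

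Theorem~\ref{thm:fine} describes $\mpm$ up to the shift $\xi_n$, which records the early history of the process. Our estimates begin at a large constant time, and we have not been able to show that this shift is concentrated.

\begin{ques}
Does $I_{\lfloor cn\rfloor}/n$ converge in probability to a constant for every fixed $c>0$?
\end{ques}

A positive answer would, by our results, give a limit law for $(\mpm-\frac34n\log n)/n$ with a deterministic shift. The leading constant in Theorem~\ref{thm:main}(iii) also appears to depend on this early phase.

\begin{ques}
Is the number of missing pairs $(c+o(1))n$ with high probability, for some constant $c>0$?
\end{ques}

Finally, the hypergraph version of the process proposed in \cite{kkms} is not covered here. Our arguments rest on the identity $d=\max f$, for which we know no substitute in higher uniformity.

\end{document}
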